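\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Br}{\textup{Br}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Cor}{\textup{Cor}}
\newcommand{\inv}{\textup{inv}}
\newcommand{\nr}{\textup{nr}}
\newcommand{\wt}{\textup{wt}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cN}{\mathcal{N}}

\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title[Local-global principle for normic bundles]
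{Local-global principle for certain normic bundles, with and without Schinzel's hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a proper smooth model of the equation $N_{K/k}(\bx)=P(t_1,\ldots,t_m)$ over a number field $k$.
We show that the Brauer--Manin obstruction controls the rational points of $X$ when:
(1) $K/k$ is biquadratic and $P=cQ^2$, where $Q$ is a product of any number of polynomials of degree at most $2$;
(2) $K/k$ is abelian of odd exponent $n$ and $P=cQ^n$, where $Q$ is arbitrary;
(3) Schinzel's hypothesis holds, $K/k$ is biquadratic, and $P$ is an arbitrary square times a product of polynomials of degree at most $2$.
The first two results are unconditional.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a number field. We say that a proper smooth geometrically integral $k$-variety $X$ \emph{satisfies} (BM) if $X(k)$ is dense in the Brauer--Manin set $X(\mathbb{A}_k)^{\Br}$. For geometrically rational varieties this property is a birational invariant, and Colliot-Th\'el\`ene conjectures that it always holds \cite{CT03}. We study proper smooth models of
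\begin{equation}\label{normeq}
N_{K/k}(\bx)=P(t_1,\ldots,t_m),
\end{equation}
where $K/k$ is a finite extension and $P\in k(t_1,\ldots,t_m)^*$. By the \emph{factors} of a rational function we mean the irreducible factors over $k$ of its numerator and denominator.

Cao and Liang \cite{CL} treated the case where $K/k$ is biquadratic and $P=Q^2$. They proved the local-global principle for $0$-cycles, and they proved (BM) under Schinzel's hypothesis. They also showed that their argument does not extend to $P=Q^p$ and $\Gal(K/k)=(\Z/p\Z)^2$ for an odd prime $p$.

For $0$-cycles, the problem has since been settled for all $K$ and $P$ by Harpaz and Wittenberg \cite{HW}. For rational points and $m=1$, Schinzel's hypothesis is known to give (BM) for a class of abelian normic bundles containing those above (Wei \cite{Wei}), and when each degenerate fibre is split by a cyclic extension (Harpaz, Wei and Wittenberg \cite{HWW}). The unconditional results restrict the degenerate fibres severely. They cover a degenerate locus of small degree \cite{CTSSD87}, \cite{HWW}. Over $\Q$, they also cover polynomials with rational roots \cite{BM}, certain fibrations with one further fibre over an imaginary quadratic point \cite{AW}, and some cases accessible to the beta sieve \cite{Shute}.

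\textit{\textbf{Question.}}
\textit{Can Schinzel's hypothesis be removed from the theorem of Cao and Liang, and from its analogues for other groups? If it is kept, must $P$ be a square?}

Let $K/k$ be abelian, with group $G$ killed by $n$. The group $\binom n2G$ is trivial if $n$ is odd, and is the elementary $2$-group $\frac n2G$ if $n$ is even. Let $K_0\subset K$ be the fixed field of the kernel of multiplication by $\binom n2$. A factor of a rational function is called \emph{essential} if it has odd multiplicity and remains irreducible over $K_0$. Our main result is unconditional.

\begin{thm}\label{mainThm}
Let $K/k$ be an abelian extension of number fields whose group $G$ is killed by $n\geqslant1$. Let $c\in k^*$ and $Q\in k(t_1,\ldots,t_m)^*$, and let $X$ be a proper smooth model of
$$N_{K/k}(\bx)=c\,Q(t_1,\ldots,t_m)^n.$$
Then $X$ satisfies \textup{(BM)} in each of the following cases.
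\begin{itemize}
\item[(1)] The group $\binom n2G$ is cyclic, for instance $n$ is odd.
\item[(2)] The group $\binom n2G$ is isomorphic to $(\Z/2\Z)^2$, for instance $K/k$ is biquadratic and $n=2$, and
\begin{itemize}
\item[(a)] either all essential factors of $Q$ have degree at most $2$,
\item[(b)] or one of them has degree at most $4$ and the others are linear.
\end{itemize}
\end{itemize}
\end{thm}

There is no restriction on $k$, on $m$ or on the number of factors. Part (1) proves the generalization to $(\Z/p\Z)^2$ considered in \cite[\S3]{CL} for all odd $p$ and all $Q$, without Schinzel's hypothesis. Part (2) applies for example to
$$N_{k(\sqrt a,\sqrt b)/k}(\bx)=c\prod_{i=1}^r(t^2-d_i)^2 .$$
We do not remove Schinzel's hypothesis for every $Q$ in the biquadratic case; see \S\ref{remark}.

The second result concerns non-square $P$, a case already singled out in \cite[Rem.~1.5]{CTSkSD}. Here arbitrarily many fibres may fail to be split by a cyclic extension.

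\begin{thm}\label{nonsquare}
Assume Schinzel's hypothesis. Let $K/k$ be biquadratic, and suppose that the factors of odd multiplicity of $P$ have degree at most $2$. Then proper smooth models of \eqref{normeq} satisfy \textup{(BM)}.
\end{thm}

Theorem \ref{mainThm}(1) comes from a criterion valid for any finite extension $K/k$. Let $K'$ be its Galois closure and $G=\Gal(K'/k)$. Choose a free presentation $G=\mathsf F/\mathsf R$ and put $\tilde G=\mathsf F/[\mathsf F,\mathsf R]$. Write
\begin{equation}\label{factor}
P=c\prod_iQ_i^{n_i},\qquad Q_i=N_{k_i/k}(q_i),
\end{equation}
where the $Q_i$ are the distinct factors of $P$ and $q_i\in k_i[t_1,\ldots,t_m]$ is absolutely irreducible. Let $G_i=\Gal(K'k_i/k_i)\subset G$, and let $\tilde G_i$ be its inverse image in $\tilde G$.

\begin{thm}\label{general}
Proper smooth models of \eqref{normeq} satisfy \textup{(BM)} in each of the following cases.
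\begin{itemize}
\item[(1)] For every $i$, the exponent of $G_i$ divides $n_i$, and $(xy)^{n_i}=x^{n_i}y^{n_i}$ for all $x,y\in\tilde G_i$.
\item[(2)] Schinzel's hypothesis holds and, for every $i$, the exponent of $[\tilde G_i,\tilde G_i]$ divides $n_i$.
\end{itemize}
\end{thm}

For $m=1$, part (2) is essentially due to Wei \cite{Wei} when $G$ is abelian, and to \cite{HWW} when the fibres are split by cyclic extensions. It also covers, for example, $P=cQ^2$ with $G$ the quaternion group of order $8$.

The proofs are given in \S\ref{proofsection}. We first express the obstruction on a fibre as a product of Frobenius elements, using Harari's formal lemma and the Brauer classes of \cite[\S2]{HWW}. For Theorems \ref{mainThm}(2) and \ref{nonsquare} this product is a sign, and the main step (Proposition \ref{keyprop}) shows that this sign changes in every open set. Related results for multiplicative functions on $\Z$ are due to Frantzikinakis and Host \cite{FH} and to Ter\"av\"ainen \cite{Ter}. Our argument is algebraic. It borrows the use of valuations on modules over group rings from Bergman \cite{Ber} and Bieri and Groves \cite{BG}, and its counting step is modelled on Tamari's proof of the Ore condition for amenable groups.

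\section{Proof of the theorems}\label{proofsection}

Throughout, $k^m$ carries the topology induced by $\prod_vk_v^m$. A \emph{neighbourhood of $\infty$} in $k$ is a set $\{s:|s|_v>B\text{ for all }v\in S'\}$, with $S'$ a finite set of places.

\subsection{Preliminary remarks}

\subsubsection{The obstruction on a fibre}
For $q\in k^*$, let $Z_q$ be the variety $N_{K/k}(\bx)=q$. It is a torsor under the norm one torus $T$. By Sansuc's theorem \cite[\S8]{San}, $Z_q(k)$ is dense in the set of points of $\prod_vZ_q(k_v)$ orthogonal to $\Br_{\nr}(Z_q)$.

We recall from \cite[\S2.1]{HWW} that $\Br_{\nr}(Z_q)$ modulo constants is the finite group $\sha^2_\omega(k,\hat T)$, whose elements vanish over $K'$. Moreover, the natural map $H^1(K,\Q/\Z)\to H^2(k,\hat T)$ sends $\chi$ to the class of $\Cor_{K/k}(\bx,\chi)$. This map is onto, since $H^3(k,\Z)=0$. Fix a finite set $\mathcal X$ of characters lifting the elements of $\sha^2_\omega(k,\hat T)$. It does not depend on $q$.

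Let $\chi\in\mathcal X$. As its class vanishes over $K'$, its restrictions along all the embeddings $K\to K'$ coincide. They define a $G$-invariant character $\chi'\in H^1(K',\Q/\Z)$. Let $E/K'$ be the extension cut out by all the $\chi'$. Then $E/k$ is Galois, and
$$C=\Gal(E/K')\quad\text{is central in}\quad\Gamma=\Gal(E/k).$$

The letter $S$ denotes a finite set of places containing the archimedean places and those ramified in $E$. For $v\notin S$, let $g_v\in\Gamma$ be a Frobenius element. Call $q\in k^*$ \emph{admissible} if $g_v^{v(q)}\in C$ for all $v\notin S$. On the group of admissible elements we have the homomorphism
$$\Phi(q)=\prod_{v\notin S}g_v^{v(q)}\in C.$$

\begin{lem}\label{fibre}
Let $q$ be admissible with $\Phi(q)=1$. Let $\bx_v\in Z_q(k_v)$, for $v\in S$, satisfy $\sum_{v\in S}\inv_v\Cor_{K/k}(\bx_v,\chi)=0$ for all $\chi\in\mathcal X$. Then $(\bx_v)_{v\in S}$ lies in the closure of $Z_q(k)$.
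\end{lem}

\begin{proof}
Let $v\notin S$, and let $w$ be a place of $K'$ above $v$, of degree $f$. As $f$ divides $v(q)$, there is $y\in K_w'^*$ of norm $q$. Its norm down to $K\otimes k_v$, completed by $1$ at the other places of $K$, is a point $\bx_v\in Z_q(k_v)$. We have
$$\inv_v\Cor_{K/k}(\bx_v,\chi)=\inv_w(y,\chi')=\chi'(g_v^{fw(y)})=\chi'(g_v^{v(q)}).$$
These invariants add up to $\chi'(\Phi(q))=0$, so Sansuc's theorem applies.
\end{proof}

\subsubsection{Reduction to the base}
Keep the notation \eqref{factor}, and assume that $c$ is a unit outside $S$. Put $\Gamma_i=\Gal(Ek_i/k_i)\subset\Gamma$. A place $w$ of $k_i$ above $v\notin S$ has a Frobenius element $g_w\in\Gamma_i$, which is conjugate in $\Gamma$ to $g_v^{f(w/v)}$. Hence, for $t\in k^m$ with all $Q_i(t)\neq0$,
\begin{equation}\label{local}
g_v^{v(P(t))}=\prod_i\prod_{w\mid v}g_w^{\,n_iw(q_i(t))}
\end{equation}
whenever all the terms on the right lie in $C$. We call such a point $t$ \emph{balanced} if
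$$\prod_{w\nmid S}g_w^{\,w(q_i(t))}=1\quad\text{in }\Gamma_i^{\textup{ab}},\text{ for every }i.$$
By reciprocity, this means that $\sum_{v\in S}\inv_v\Cor_{k_i/k}(q_i(t),\psi)=0$ for every $i$ and every character $\psi$ of $\Gamma_i$. It is an open condition at the places of $S$.

Harari's formal lemma \cite[Cor.~2.6.1]{Har} is the following statement. Let $Y$ be smooth and geometrically integral, let $(y_v)\in\prod_vY(k_v)$ be orthogonal to $\Br_{\nr}(Y)$, and let $S_0$ be a finite set of places. Given finitely many classes $\mathcal B\in\Br(Y)$, there are a finite set $S\supset S_0$ and points $y'_v\in Y(k_v)$ for $v\in S$, equal to $y_v$ for $v\in S_0$, such that $\sum_{v\in S}\inv_v\mathcal B(y'_v)=0$ for each $\mathcal B$.

\begin{lem}\label{reduction}
Let $X$ be a smooth compactification of the variety $Y$ given by \eqref{normeq} and $\prod Q_i\neq0$. Let $\mathcal O\subset X(\mathbb A_k)$ be an open set meeting $X(\mathbb A_k)^{\Br}$. There are a set $S$, containing any prescribed finite set of places, and a non-empty set $U\subset k^m$ of balanced points, defined by open conditions at $S$, with the following property. If $P(t)$ is admissible and $\Phi(P(t))=1$ for some $t\in U$, then $\mathcal O$ meets $X(k)$.
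\end{lem}

\begin{proof}
As $\Br(X)$ is finite modulo constants, $\mathcal O$ contains a point of $\prod_vY(k_v)$ orthogonal to $\Br(X)$. Apply the formal lemma to the classes $\Cor_{K/k}(\bx,\chi)$ and $\Cor_{k_i/k}(q_i,\psi)$, with $S_0$ large enough to contain the places which define $\mathcal O$. Let $U$ consist of the points close to the images of the $y'_v$ for $v\in S$. They are balanced. Since $Y\to\mathbb A^m$ is smooth, they lift to local points close to the $y'_v$. We conclude by Lemma \ref{fibre}.
\end{proof}

In each theorem, it therefore suffices to \emph{find $t\in U$ such that $P(t)$ is admissible and $\Phi(P(t))=1$.}

\subsubsection{A consequence of Schinzel's hypothesis}
Schinzel's hypothesis implies the following statement $(\textup H_1)$, due to Serre \cite[Prop.~4.1]{CTSD}. Let $R_i\in k[s]$ be finitely many irreducible polynomials, and let $S'$ be a sufficiently large finite set of places. There is $s\in k$, integral outside $S'$, arbitrarily close to given elements at the finite places of $S'$ and arbitrarily large at the archimedean places, such that each $R_i(s)$ is a unit outside $S'$, except at one place at most, where it is a uniformizer.

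Call a point $t$ with all $Q_i(t)\ne0$ \emph{good} if $g_w^{\,w(q_i(t))}\in[\Gamma_i,\Gamma_i]$ for all $i$ and all $w\nmid S$.

\begin{lem}\label{schinzel}
Assume Schinzel's hypothesis. If $S$ contains a certain finite set depending only on the $q_i$, then every balanced point $t^0$ can be approximated at the places of $S$ by good points.
\end{lem}

\begin{proof}
We ask that for $v\notin S$ the $q_i$ have integral coefficients above $v$, and that some point of $\mathcal O_v^m$ makes all the $Q_i$ units. Let $d=|\Gamma|$. In the variables $s$ and $h=(h_1,\ldots,h_m)$, put
$$r_i=s^{d\deg q_i}q_i(t^0+s^{-d}h),\qquad R_i=N_{k_i/k}(r_i).$$
The substitution $h\mapsto t^0+s^{-d}h$ is an automorphism of $k[s^{\pm1},h]$, and $s\nmid R_i$. So $R_i$ is irreducible in $k[s,h]$. It has positive degree in $s$.

Let $S_1$ be the finite set of places $v\notin S$ above which some $q_i(t^0)$ is not a unit. By Hilbert's irreducibility theorem with weak approximation \cite{Eke}, we can specialize $h\in k^m$ so that the $R_i$ are irreducible in $k[s]$ and the $q_i(t^0+h)$ are units above $S_1$. Apply $(\textup H_1)$ with a large $S'\supset S\cup S_1$, taking $s$ close to $1$ at $S_1$ and large at the other places of $S'$.

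The point $t=t^0+s^{-d}h$ is close to $t^0$ at $S$, so it is balanced. Each $q_i(t)$ is a unit above $S'\setminus S$. For $w\nmid S'$ we have $w(q_i(t))\equiv w(r_i(s))\bmod d$. The integers $w(r_i(s))$ are non-negative, so for each $i$ at most one of them is non-zero. Thus $g_w^{\,w(q_i(t))}=1$ for all $w\nmid S$ but at most one. The remaining term lies in $[\Gamma_i,\Gamma_i]$ because $t$ is balanced.
\end{proof}

\subsubsection{Restriction to a line}\label{line}
Suppose that all $Q_i(t^0)\neq0$, and let $k'/k$ be a finite extension. As above, $Q_i(t^0+sh)$ is irreducible in $s,h$ over any field over which $Q_i$ is irreducible. By Hilbert's theorem, there is a line through $t^0$, defined over $k$, on which the $Q_i$ keep their degrees, are pairwise coprime and irreducible, and are irreducible over $k'$ if they were so before. We call such a line \emph{general for $k'$}.

\subsubsection{An auxiliary rational variety}
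Let $a\in k^*\setminus k^{*2}$. Let $R\in k[s]$ be monic and separable of degree $2$ or $4$, let $A=k[s]/(R)=k[\theta]$, and let $\gamma\in A^*$. Denote by $\mathcal T_\gamma$ the smooth variety
$$\xi-\theta\eta=\gamma\,N_{A\otimes k(\sqrt a)/A}(\bz),\qquad(\xi,\eta)\in\mathbb A^2,\quad\bz\text{ invertible}.$$
Taking norms to $k$, we see that $R(\xi/\eta)/N_{A/k}(\gamma)$ is a norm from $k(\sqrt a)$ on $\mathcal T_\gamma$.

\begin{lem}[{\cite{CTSSD87}}]\label{chatelet}
If $\mathcal T_\gamma$ has points in all completions of $k$, then it is $k$-rational. In particular it satisfies weak approximation.
\end{lem}

\begin{proof}
If $\deg R=2$, then $\mathcal T_\gamma$ is open in the affine space with coordinate $\bz$. If $\deg R=4$, it is open in the cone $h_1(\bz)=h_2(\bz)=0$, where $h_1,h_2$ are hermitian forms on $A\otimes k(\sqrt a)$. This is the cone over the intersection of two quadrics in $\mathbb P^7$ attached to a universal torsor over a Ch\^atelet surface. Its smooth locus satisfies the Hasse principle, by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite[\S\S6--8]{CTSSD87}.

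Given a rational point $\bz_0$, write $\bz=\bz'+\mu\bz_0$, with $\mu\in k(\sqrt a)$ and $\bz'$ in a complement of $k(\sqrt a)\bz_0$. The equations become $h_i(\bz')+\textup{Tr}(\mu h_i(\bz_0,\bz'))=0$. The forms $h_i(\bz_0,\cdot)$ are linearly independent over $k$ by smoothness. So these two $k$-linear equations determine $\mu$ for general $\bz'$.
\end{proof}

\subsection{Sign changes}\label{signs}

Let $\cN\subset k^*$ be a subgroup and let $\rho:\cN\to\F_2$ be a homomorphism. Let $\mathcal F$ be the family of subsets of $k$ containing a set
\begin{equation}\label{filter}
\{s\in V:\ p(s)\in\cN\text{ for all }p\in\mathcal P\},
\end{equation}
where $V$ is a neighbourhood of $\infty$ and $\mathcal P$ is a finite set of monic polynomials. It is stable under finite intersections and translations. A monic polynomial $F$ is called \emph{aperiodic} if, for every $u\in k^*$, every member of $\mathcal F$ contains an $s$ with
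$$F(s)F(s+u)\in\cN\quad\text{and}\quad\rho(F(s)F(s+u))=1.$$

\begin{prop}\label{keyprop}
Let $P\in k(t)^*$ be a function of one variable. Suppose that its monic factors of odd multiplicity have degree at most $2$, and that one of them is aperiodic. Let $U\subset k$ be open, and suppose that $U'=\{t\in U:P(t)\in\cN\}$ is not empty. Then $\rho\circ P$ takes both values on $U'$.
\end{prop}

\begin{proof}
Suppose that $\rho\circ P$ is constant on $U'$. Aperiodicity shows that $\emptyset\notin\mathcal F$.

\smallskip
\noindent\textit{Step 1. Linear relations.}
Let $t\in U'$ and $x\in k^*$. For every factor $F$ of $P$, the quotient $F(t+x/s)/F(t)$ is a monic polynomial in $s$ divided by a power of $s$. So, for all $s$ in some member of $\mathcal F$, these quotients lie in $\cN$ and $t+x/s\in U'$.

In particular, for every finite $B\subset k^*$, the set $U'$ contains some $t+s^{-1}B$. A non-zero polynomial function of degree at most $D$ on the $\Q$-vector space $k$ cannot vanish on an invertible affine image of a grid with $D+1$ points on each side. Therefore $U'$ is Zariski dense in $R_{k/\Q}\mathbb A^1$.

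A \emph{germ} is an $\F_2$-valued function on a member of $\mathcal F$, up to agreement on a smaller member. The germs form a module over the group ring $\Lambda=\F_2[k]$ of the additive group of $k$, by $([u]e)(s)=e(s+u)$.

Let $F_j$ be the monic factors of odd multiplicity of $P$. For $x\in k^*$, define a polynomial $\tilde F_j$ and a germ $e_j(x)$ as follows:
$$\begin{array}{lll}
\tilde F_j=F_j,&e_j(x)=\rho(s^2-D_jx^2),&\text{if }F_j=(t-c_j)^2-D_j;\\[2pt]
\tilde F_j=F_j^2,&e_j(x)=\rho(s),&\text{if }F_j\text{ is linear.}
\end{array}$$
If $\sum\deg F_j$ is odd, add an index $\infty$ with $\tilde F_\infty=1$ and $e_\infty(x)=\rho(s)$. Let $J$ be the set of indices, and put
$$\alpha_j=1/\tilde F_j,\qquad u_j=\tilde F_j'/(2\tilde F_j).$$
A direct calculation gives
$$\frac{F_j(t+x/s)}{F_j(t)}=\frac{(s+xu_j(t))^2-D_j(x\alpha_j(t))^2}{s^2}
\quad\text{or}\quad\frac{s+xu_j(t)}{s},$$
according as $F_j$ is quadratic or linear. The equality $\rho(P(t+x/s))=\rho(P(t))$ now becomes
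\begin{equation}\label{relation}
\sum_{j\in J}[xu_j(t)]\,e_j(x\alpha_j(t))=0\qquad(t\in U',\ x\in k^*).
\end{equation}

\smallskip
\noindent\textit{Step 2. Weights.}
Let $M$ be the $\Lambda$-module generated by all the $e_j(x)$. If $F_j$ is aperiodic, then $e_j(1)$, which is a translate of the germ $\rho(F_j(s))$, is killed by no $[u]-1$ with $u\neq0$. Every non-zero element of the Laurent polynomial ring $\F_2[\Z]\subset\Lambda$ divides some $[n]-1$ with $n\geqslant1$. Thus the annihilator of $e_j(1)$ meets $\F_2[\Z]$ trivially. Hence there is a prime $\mathfrak p$ of $\Lambda$ with
$$M_{\mathfrak p}\neq0,\qquad\mathfrak p\cap\F_2[\Z]=0.$$
The ring $\Lambda$ is integral over $\F_2[\mathcal O_k]$, so it has finite Krull dimension. We may therefore take $\mathfrak p$ minimal in the support of $M$. Then every element of $\mathfrak p$ acts locally nilpotently on $M_{\mathfrak p}$. Fix $j_0$ and $x_0$ such that $e_{j_0}(x_0)\neq0$ in $M_{\mathfrak p}$.

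In the residue field $\kappa$ of $\mathfrak p$, the element $[1]$ is transcendental over $\F_2$. So there is a valuation $\nu:\kappa^*\to\mathbb R$ with $\nu([1])=1$. The map
$$\lambda:k\to\mathbb R,\qquad\lambda(u)=\nu([u]),$$
is $\Q$-linear and non-zero.

Let $H\subset k$ be a finitely generated subgroup, and let $\Lambda_0$ be the localization of $\F_2[H]$ at $\mathfrak p\cap\F_2[H]$. Let $M_0\subset M_{\mathfrak p}$ be a finitely generated $\Lambda_0$-module. We claim that there is a function $\wt:M_0\setminus\{0\}\to\mathbb R$ such that
\begin{itemize}
\item[(i)] $\wt([u]e)=\lambda(u)+\wt(e)$ for $u\in H$;
\item[(ii)] in a non-empty vanishing sum of non-zero elements, two terms have the same weight.
\end{itemize}
Indeed, $\Lambda_0$ is noetherian and its maximal ideal acts nilpotently on $M_0$. So $M_0$ has a composition series. Identify each of its quotients with the residue field of $\Lambda_0$, a subfield of $\kappa$. For $e\neq0$, take the smallest term of the series containing $e$, and let $\wt(e)$ be the valuation of the image of $e$ in the corresponding quotient. Property (i) is clear. For (ii), pass to the highest quotient which occurs. The least valuation there is attained twice.

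\smallskip
\noindent\textit{Step 3. Cycles.}
Put $r=|J|$ and $\ell=2r^3$, and let $\tau_1,\ldots,\tau_\ell$ be independent variables. Let $\varepsilon_{j,n}$ be the standard basis of $\Z^{J\times\{1,\ldots,\ell\}}$. For $\ba$ in this lattice, put
$$x_{\ba}=x_0\prod_{j,n}\alpha_j(\tau_n)^{a_{j,n}}.$$
A \emph{vertex of type $j$} is a pair $(j,\ba)$ with $j\in J$. A \emph{cell} is a pair $\langle n,\ba\rangle$ with $1\leqslant n\leqslant\ell$. Its vertices are the $(j,\ba+\varepsilon_{j,n})$ for $j\in J$. Each cell has $r$ vertices, and each vertex belongs to $\ell$ cells.

Fix $i\neq j$ in $J$. Regard each cell as an edge joining its vertices of types $i$ and $j$. This gives a bipartite graph. To a cycle $\mathcal C$ of this graph, with successive distinct edges $\langle n_h,\ba_h\rangle$, attach the rational function
$$\Theta_{\mathcal C}=\sum_h(-1)^hx_{\ba_h}\bigl(u_i(\tau_{n_h})-u_j(\tau_{n_h})\bigr)\in k(\tau_1,\ldots,\tau_\ell).$$
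We claim that \emph{$\Theta_{\mathcal C}$ is not constant.} Put
$$\beta=\frac{\alpha_j}{\alpha_i}=\frac{\tilde F_i}{\tilde F_j},\qquad
\delta=\frac{u_i-u_j}{\alpha_i}=\frac{\tilde F_i'-\beta\tilde F_j'}{2}.$$
The function $\beta$ has degree $2$. So $t$ is a root of the irreducible quadratic polynomial $\tilde F_i(T)-\beta\tilde F_j(T)$ over $k(\beta)$, whose derivative at $t$ is $2\delta$. It follows that $\delta\notin k(\beta)$.

Let $(i,\bb_h)$ be the end of type $i$ of the $h$-th edge. Then
$$\Theta_{\mathcal C}=\sum_h(-1)^hx_{\bb_h}\delta(\tau_{n_h}).$$
Following the cycle, we see that $\bb_h-\bb_1$ lies in the lattice spanned by the $\varepsilon_{j,n}-\varepsilon_{i,n}$. Thus $x_{\bb_h}/x_{\bb_1}$ is a Laurent monomial in the algebraically independent elements $\beta(\tau_1),\ldots,\beta(\tau_\ell)$, and it determines $\bb_h$. An edge is determined by $n_h$ and $\bb_h$, so no cancellation occurs in
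$$\Theta_{\mathcal C}/x_{\bb_1}=\sum_np_n(\beta(\tau_1),\ldots,\beta(\tau_\ell))\,\delta(\tau_n),$$
and some Laurent polynomial $p_n$ is non-zero. The $n$-th term does not belong to the field generated over $k$ by $\beta(\tau_n)$ and the $\tau_{n'}$ with $n'\neq n$. All the other terms do. Hence $\Theta_{\mathcal C}\neq0$.

On the other hand, $\Theta_{\mathcal C}$ vanishes on the diagonal $\tau_1=\cdots=\tau_\ell$, where the two edges at each vertex of type $i$ give opposite terms. This proves the claim.

\smallskip
\noindent\textit{Step 4. Counting.}
Choose an integer $h_0\geqslant1$ with $2^{h_0}>r(4h_0+1)^{r\ell}$. Consider the finitely many cycles, for all pairs $i\neq j$, whose vertices satisfy $\|\ba\|_1\leqslant2h_0$. For each of them the Weil restriction $R_{k/\Q}(\Theta_{\mathcal C})$ is dominant, by Step 3. The kernel of $\lambda$ lies in a hyperplane of the $\Q$-space $k$. By the density proved in Step 1, we can specialize $\tau_1,\ldots,\tau_\ell$ to elements of $U'$ so that
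\begin{equation}\label{nonzero}
\lambda(\Theta_{\mathcal C})\neq0\quad\text{for all these cycles.}
\end{equation}

Attach to the vertex $(j,\ba)$ the element $e_j(x_{\ba})\in M_{\mathfrak p}$. Call the vertex \emph{live} if this element is non-zero. Let $B_h$ be the set of live vertices with $\|\ba\|_1\leqslant2h$. We have $(j_0,0)\in B_0$ and $|B_{h_0}|\leqslant r(4h_0+1)^{r\ell}$. So there is $h<h_0$ with
$$|B_{h+1}|\leqslant2|B_h|.$$
At least $\ell|B_h|/r=2r^2|B_h|$ cells meet $B_h$, and all their live vertices lie in $B_{h+1}$. For each such cell $\langle n,\ba\rangle$, relation \eqref{relation} reads
$$\sum_{j\in J}[x_{\ba}u_j(\tau_n)]\,e_j(x_{\ba+\varepsilon_{j,n}})=0.$$
Choose $H$ and $M_0$ in Step 2 so as to contain all the translations and all the elements occurring in these finitely many relations. By (i) and (ii), each of the cells has two live vertices, of distinct types $i$ and $j$, such that
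\begin{equation}\label{edge}
\lambda\bigl(x_{\ba}(u_i(\tau_n)-u_j(\tau_n))\bigr)=\wt\bigl(e_j(x_{\ba+\varepsilon_{j,n}})\bigr)-\wt\bigl(e_i(x_{\ba+\varepsilon_{i,n}})\bigr).
\end{equation}
For $r=1$ this is already absurd. Otherwise, one pair $(i,j)$ occurs for at least $2|B_h|\geqslant|B_{h+1}|$ cells. These cells form a graph on $B_{h+1}$ with at least as many edges as vertices, so it contains a cycle $\mathcal C$. The alternating sum of \eqref{edge} along $\mathcal C$ gives $\lambda(\Theta_{\mathcal C})=0$. This contradicts \eqref{nonzero}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

\begin{proof}
Since $\Gamma$ is a central extension of $G$, there is a homomorphism $\tilde G\to\Gamma$ over $G$. Every element of $\Gamma_i$ is the product of an element of $C$ and of the image of an element of $\tilde G_i$. Take $S$ large and $U$ as in Lemma \ref{reduction}.

In case (1), it follows that $g\mapsto g^{n_i}$ is a homomorphism $\Gamma_i\to C$. It factors through $\Gamma_i^{\textup{ab}}$. For any $t\in U$, formula \eqref{local} shows that $P(t)$ is admissible, and $\Phi(P(t))=1$ because $t$ is balanced.

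In case (2), the exponent of $[\Gamma_i,\Gamma_i]$ divides $n_i$. Lemma \ref{schinzel} gives a good point $t\in U$, and for this point all the terms of \eqref{local} are trivial.
\end{proof}

\subsection{Proof of Theorem \ref{mainThm}}\label{proofmain}

We begin with the sign which governs case (2). Write $K_0=k(\sqrt a,\sqrt b)$, and let $\chi_a,\chi_b:\Gamma\to\F_2$ be the corresponding characters. Define a homomorphism $\omega:k^*\to\F_2$ by
$$\omega(q)=\sum_{v\notin S}\chi_a(g_v)\chi_b(g_v)\,v(q).$$
It vanishes on norms from $k(\sqrt a)$ and from $k(\sqrt b)$. On norms from $k(\sqrt{ab})$ it equals $\sum_{v\notin S}\chi_a(g_v)v(q)$, which is locally constant in $q$ by reciprocity.

\begin{lem}\label{quartic}
Let $R\in k[s]$ be monic and separable of degree $2$ or $4$, with a factor $F$ which is irreducible over $K_0$. Then every neighbourhood $V$ of $\infty$ contains an $s$ with $\omega(R(s))=1$. In particular, a monic polynomial of degree $1$ or $2$ which is irreducible over $K_0$ is aperiodic for $(k^*,\omega)$.
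\end{lem}

\begin{proof}
Let $S'\supset S$ contain the places defining $V$ and those at which $R$ is not integral with separable reduction. The field $L=k[s]/(F)$ is a factor of $A=k[s]/(R)$, and it is linearly disjoint from $K_0$. Choose a modulus of $L$ supported above $S'$ such that elements congruent to $1$ are local squares above $S'$.

By Chebotarev's theorem, there are primes $w_1,w_2,w_3$ of $L$, of degree one over distinct places outside $S'$, such that $(\chi_a,\chi_b)$ takes the values $(1,0)$ at $w_1$ and $(0,1)$ at $w_2$, and $w_1w_2w_3=(\gamma)$ with $\gamma$ congruent to $1$. By reciprocity the value at $w_3$ is $(1,1)$. Hence $\omega(N_{L/k}(\gamma))=1$. Extend $\gamma$ by $1$ on the other factors of $A$.

The variety $\mathcal T_\gamma$ has points everywhere locally. At the place below $w_i$, take $\eta=1$ and $\xi$ with $w_i(\xi-\theta)=1$, so that $(\xi-\theta)/\gamma$ is a unit. At all other places, take $(\xi,\eta)$ close to $(1,0)$. Lemma \ref{chatelet} gives a rational point with $s=\xi/\eta\in V$. Then $\omega(R(s))=\omega(N_{A/k}(\gamma))=1$.

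For the last assertion, take $R=F(s)F(s+u)$.
\end{proof}

\begin{lem}\label{change}
Let $R\in k[t]$ be separable and non-constant, with all its factors irreducible over $K_0$. Suppose that they all have degree at most $2$, or that one has degree at most $4$ and the others are linear. Then $\omega\circ R$ takes both values on every non-empty open subset of $k$.
\end{lem}

\begin{proof}
The first case follows from Proposition \ref{keyprop} and Lemma \ref{quartic}. Suppose that one factor has degree $3$ or $4$. Take $t^0$ in the open set with $R(t^0)\neq0$. Up to an even power of $s$, the function $R(t^0+1/s)/R(t^0)$ is a monic separable polynomial $R_1$ of even degree, with the same kind of factorization. We must show that $\omega\circ R_1$ does not vanish identically on a given neighbourhood $V$ of $\infty$. If $\deg R_1=4$, this is Lemma \ref{quartic}.

Otherwise write $R_1=FR_2$, with $F$ monic of degree $4$ and $R_2$ a non-empty product of linear factors. Let $e$ be a root of $R_2$. Choose a monic quadratic $g$ with $\deg(F-g^2)\leqslant1$. For $y\in k^*$, put
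$$g_y=g+ay^2/2,\qquad\Delta=(g_y^2-F)/a.$$
Then $\Delta$ is quadratic in $s$, with leading coefficient $y^2$. Since $F(e)\neq0$, the polynomial $g_y(e)^2-F(e)$ is not a square in $\bar k[y]$. By Hilbert's theorem we can choose $y$ so that $\Delta(e)$ is not a square in $K_0$.

The conic $z^2=\Delta(s)$ is then smooth, and it has rational points above $s=\infty$. A parametrization gives a map $s=\varphi(\sigma)$ of degree $2$ which sends a non-empty open subset of $k$ into $V$. On the conic we have $F=g_y^2-az^2$, so $\omega\circ F\circ\varphi=0$. The factors of $R_2\circ\varphi$ have degree at most $2$. The one lying above $e$ is simple and irreducible over $K_0$. By Proposition \ref{keyprop} and Lemma \ref{quartic}, $\omega\circ R_2\circ\varphi$ takes both values on that open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
In any central extension of the abelian group $G$, we have
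$$(xy)^n=x^ny^n[y,x]^{\binom n2}.$$
The last term is an alternating bilinear function of the images of $x$ and $y$ in $\Gal(K_0/k)\simeq\binom n2G$. In case (1) it is trivial. Then $x\mapsto x^n$ is a homomorphism with central image, and Theorem \ref{general}(1) applies.

Consider case (2). The same formula shows that $x\mapsto x^{2n}$ is a homomorphism. It also shows that $x\mapsto x^n$ is a homomorphism on $\tilde G_i$ when $Q_i$ is reducible over $K_0$, because $G_i$ then has cyclic image in $\Gal(K_0/k)$. So Theorem \ref{general}(1) applies if $Q$ has no essential factor. Assume that it has one.

Changing $c$, we may suppose that $Q$ is a product of powers of the $Q_i$. Take $S$ and $U$ as in Lemma \ref{reduction}. There is $\zeta\in C$ with $\zeta^2=1$ such that
$$[y,x]^{\binom n2}=\zeta^{\chi_a(x)\chi_b(y)+\chi_b(x)\chi_a(y)}\qquad(x,y\in\Gamma).$$
Hence $\pi(g)=g^n\zeta^{\chi_a(g)\chi_b(g)}$ is a homomorphism $\Gamma\to C$. For $t\in U$, the element $cQ(t)^n$ is admissible, and
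$$\Phi(cQ(t)^n)=\pi\Bigl(\prod_{v\notin S}g_v^{v(Q(t))}\Bigr)\zeta^{\omega(Q(t))}=\zeta^{\omega(Q(t))},$$
since $t$ is balanced. It remains to find $t\in U$ with $\omega(Q(t))=0$.

A factor which is reducible over $K_0$ is a norm from a quadratic subfield of $K_0$. So $\omega\circ Q$ differs by a locally constant function from $\omega\circ R$, where $R$ is the product of the essential factors. Shrink $U$ so that this difference is constant. Restrict $R$ to a line through a point of $U$ which is general for $K_0$ (\S\ref{line}). Lemma \ref{change} gives the required point.
\end{proof}

\subsection{Proof of Theorem \ref{nonsquare}}

\begin{proof}
Take $S$ large and $U$ as in Lemma \ref{reduction}, and let $t^0\in U$ be a good point given by Lemma \ref{schinzel}. As $G=(\Z/2\Z)^2$, the group $[\Gamma,\Gamma]\subset C$ has order at most $2$. The group $\Gamma_i$ is abelian when $Q_i$ is reducible over $K$. So \eqref{local} gives $\Phi(P(t^0))=1$, unless $[\Gamma,\Gamma]=\{1,\zeta\}$ with $\zeta\neq1$ and some factor of odd multiplicity is irreducible over $K$. In that case put
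$$\cN=\{q\in k^*:\ g_v^{v(q)}\in\{1,\zeta\}\text{ for all }v\notin S\},$$
and define $\rho:\cN\to\F_2$ by $\Phi(q)=\zeta^{\rho(q)}$. By \eqref{local}, $P(t^0)\in\cN$. Restrict $P$ to a line through $t^0$ which is general for $K$. By Proposition \ref{keyprop} and the lemma below, there is $t\in U$ with $P(t)\in\cN$ and $\rho(P(t))=0$, as required.
\end{proof}

\begin{lem}
Assume Schinzel's hypothesis. A monic polynomial $F$ of degree $1$ or $2$ which is irreducible over $K$ is aperiodic for the above pair $(\cN,\rho)$.
\end{lem}

\begin{proof}
Fix $u\in k^*$ and a set \eqref{filter}. Put $R=F(s)F(s+u)$. We may assume that $\mathcal P$ consists of irreducible polynomials and contains $F(s)$ and $F(s+u)$. For $p\in\mathcal P$, write $k_p=k[s]/(p)=k(\theta_p)$. Put $L=k_F$ and $d=|\Gamma|$. Let $S'\supset S$ contain the places defining $V$ and those at which $\prod_{p\in\mathcal P}p$ is not integral with separable reduction.

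The group $\Gal(EL/L)$ maps onto $G$, so $\zeta$ is a commutator in it. Thus $\zeta$ extends to an automorphism which is trivial on any given ray class field of $L$. By Chebotarev's theorem, there is a prime $w_0=(\gamma)$ of $L$, of degree one over a place $v_0\notin S'$, such that $g_{v_0}=\zeta$ and $\gamma$ is a local $d$-th power above $S'$. Then $c_0=N_{L/k}(\gamma)$ lies in $\cN$, and $\rho(c_0)=1$.

Put $\gamma_F=\gamma$, and $\gamma_p=1$ for $p\neq F$. Let $W$ be the variety
$$\eta=N_{E/k}(\by_\infty),\qquad\xi-\theta_p\eta=\gamma_pN_{Ek_p/k_p}(\by_p)\quad(p\in\mathcal P),$$
where all the $\by$ are invertible. After a linear change of $(\xi,\eta)$, it is a dense open subset of one of the varieties of \cite[\S3]{HWW}, which are shown there to have constant Brauer group. So $\Br_{\nr}(W)$ consists of constant classes.

The variety $W$ has points everywhere locally. At $v_0$, take $\eta=1$ and $\xi$ with $w_0(\xi-\theta_F)=1$. Elsewhere, take $\xi=1$ and let $\eta$ be a small non-zero $d$-th power. In particular $s=\xi/\eta$ can be made large at $S'$.

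Let $k(\sqrt a)$ be a quadratic subfield of $K$. Partial norms give a dominant map from $W$ to the variety $\mathcal T=\mathcal T_{(\gamma,1)}$ attached to $R$. By Lemma \ref{chatelet}, $k(\mathcal T)=k(t'_1,\ldots,t'_{m'})$ is purely transcendental. Factor the functions $p(s)$ in this field as in \eqref{factor}. From now on $q_i$, $k_i$ and $\Gamma_i$ refer to these factors. The function $R(s)/c_0$ is a norm from $k(\sqrt a)(\mathcal T)$. So each of its factors of odd multiplicity has $\sqrt a\in k_i$, and then $\Gamma_i$ is abelian.

Move the local points slightly into the open subset of $W$ where the $t'_j$ are defined and the $q_i$ are invertible. Apply the formal lemma there to the classes $\Cor_{k_i/k}(q_i,\psi)$. We obtain a large set $S''\supset S'\cup\{v_0\}$ and points of $W(k_v)$ for $v\in S''$, unchanged at $S'$, such that rational points close to their images are balanced with respect to $S''$. Lemma \ref{schinzel} gives such a point which is good with respect to $S''$. The value of $s$ at this point lies in $V$.

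For $v\in S''\setminus S$, each $p(s)/N_{k_p/k}(\gamma_p)$ is a local norm from $E$, since this holds on $W(k_v)$ and is an open condition. So its valuation is divisible by the order of $g_v$. For $v\notin S''$, formula \eqref{local} gives
$$g_v^{v(p(s))}\in\{1,\zeta\}\quad\text{and}\quad g_v^{v(R(s)/c_0)}=1.$$
Hence all the $p(s)$ lie in $\cN$, and $\rho(R(s))=\rho(c_0)=1$.
\end{proof}

\section{A remark on factors of higher degree}\label{remark}

One would like to prove (BM) unconditionally for $N_{K/k}(\bx)=cQ^2$, with $K/k$ biquadratic and $Q$ arbitrary. We have not achieved this. In \S\ref{proofmain}, the degrees of the factors are used only through Lemma \ref{change}. The full statement would therefore follow from the assertion below.

\smallskip
\textit{If $R\in k[t]$ is separable and non-constant, and its factors are irreducible over $K$, then $\omega(R(t))$ takes both values on every non-empty open subset of $k$.}
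\smallskip

This asks only for a change of parity in the number of prime factors of $R(t)$ with a given Frobenius element. It is an analogue of the problem of sign changes of the Liouville function at polynomial arguments, studied in \cite{Ter}.

The proof of Proposition \ref{keyprop} stops at degree $2$ for the following reason. If $\deg F\leqslant2$, the polynomials $s^{\deg F}F(t+x/s)/F(t)$ depend, up to translation of $s$, only on the parameter $x/\tilde F(t)$. Many of the relations \eqref{relation} then share their germs, and there are more cells than vertices. If $\deg F\geqslant3$, such a polynomial determines, up to finitely many choices, the cross-ratio of $t$ with three roots of $F$. A given germ then appears for only boundedly many $t$, and the count in Step 4 no longer forces a cycle.

\end{document}
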